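# Direct transition from periodic motion to chaos of maximal dimension in coupled nonsmooth maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Qu and Lai observed numerically that, in coupled piecewise linear maps, an interval of periodic attractors can separate low-dimensional from high-dimensional chaos. We prove that this route occurs for $N$ globally coupled skew tent maps, for an open set of slopes that does not depend on $N$. When $N$ is a multiple of three, decreasing the coupling takes the number of positive Lyapunov exponents from $1$ to $0$ and then directly to $N$. The last step occurs at an explicit threshold and is discontinuous: above it all exponents are negative, while at every smaller coupling all of them exceed an explicit positive constant independent of $N$. For all large $N$, and for slightly unequal clusters, a jump of more than $N/4$ exponents persists.

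## I. Introduction

Chaos is called low-dimensional when there is one positive Lyapunov exponent and high-dimensional when there are several. In smooth systems, the usual passage between the two is a continuous crossing of zero by the second exponent [2]. Du, Qu and Lai [1] found a different passage in globally coupled piecewise linear maps. As the coupling decreases, synchronous chaos gives way to a periodic attractor, and high-dimensional chaos appears only when that attractor is lost. They determined the stability of the periodic orbits analytically. Their evidence for high-dimensional chaos consists of computed exponents of a two-cluster reduction, which has only two exponents. This leaves open whether the route can be proved, how many directions of the full system become unstable, and whether the exponents actually jump.

Several related results are known. Period-3 states with three equal clusters were found and analyzed for coupled logistic maps by Shimada and Kikuchi [3]; see also Ref. [4]. For a single skew tent map, the birth of chaotic bands when a multiplier crosses $-1$, called a degenerate flip, is well understood [5,6]. The closest rigorous results concern the border-collision normal form. Glendinning [7] obtained a bifurcation from a stable fixed point to an $N$-dimensional attractor. Simpson [8] obtained arbitrarily many coexisting chaotic attractors by perturbing maps with an iterate that is a product of skew tent maps. Ghosh and Simpson [9] proved robust chaos with one unstable direction in every dimension. These works choose the matrices of a normal form for each dimension, and they do not treat a transition driven by coupling.

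Here we prove the route for the coupled maps themselves, with one local map serving for all $N$. The main finding is that the periodic attractor can be followed immediately by the largest possible number of positive exponents. The estimates cover the entire interval from zero coupling up to the threshold. Near the threshold they apply to almost every initial condition in a box of fixed side lengths.

## II. Model and results

### A. Coupled skew tent maps and Lyapunov exponents

We study the map $F:\mathbb R^N\to\mathbb R^N$ given by

$$
F_i(x)=(1-\varepsilon)f(x_i)+\frac{\varepsilon}{N}\sum_{l=1}^N f(x_l),\qquad
f(x)=\begin{cases}1+ax,&x\le0,\\ 1-bx,&x\ge 0,\end{cases}\tag{1}
$$

with $0\le\varepsilon<1$. This is the continuous case of the model in Ref. [1], with the constant term scaled to $+1$. We take

$$
0.30\le a\le0.43,\qquad a^2b=1+\delta,\qquad \delta>0\text{ small}.
$$

The uncoupled map is then just past the end of its period-3 window. It has a chaotic attractor with exponent $\lambda_0>0$ (Sec. III F). Put

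$$
q=1-\varepsilon,\quad A=\frac ba,\quad \alpha=\frac{b-2a}{3},\quad\beta=\frac{2ab-a^2}{3},\quad \kappa=\frac{(a+a^{-1}-1)^2}{3}.
$$

On the stated range, $A>12$ and $1.02<\kappa<2.312$.

The Jacobian is $G\,\mathrm{diag}(f'(x_i))$, where $G=qI+(\varepsilon/N)\mathbf 1\mathbf 1^T$. Since $F$ is nonsingular, almost every orbit avoids the borders $x_i=0$, and we discuss exponents only for such orbits. The exponents are the growth rates of the singular values of $DF^t$. Lower bounds refer to the limit inferior and upper bounds to the limit superior.

Divide the units into groups $0,1,2$, containing fractions $w=(w_0,w_1,w_2)$ of the units. Let $g(i)$ be the group of unit $i$, and let $d=\max_j|w_j-\frac13|$. The *phase* of unit $i$ at time $t$ is $g(i)+t \bmod 3$. The *three-cluster cycle* is the period-3 orbit $p(t)$ that is constant on each group and has $p_i(t)>0$ exactly in phase $0$. Define

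$$
J_0=[a+a^2,\,1],\qquad J_1=[1-a^{-2},\,-a^{-1}],\qquad J_2=[1+a-a^{-1},\,0],
$$

and let $\mathcal B=\prod_iJ_{g(i)}$. Throughout, $c$ and $C$ denote positive constants that depend only on $a$.

### B. Main result: from one positive exponent to none, and then to all

Let $\varepsilon_c=1-e^{-\lambda_0}$, and let $\varepsilon_H$ be the smaller root of

$$
(1+\delta+\beta)\varepsilon^2-(2+2\delta+\beta-\alpha)\varepsilon+\delta=0.\tag{2}
$$

Thus $\varepsilon_H=\delta/(3-\kappa)+O(\delta^2)$. Set

$$
\lambda_*=\frac{\ln(1/a)}{2(a^{-3}+3)} .
$$

**Theorem 1.** There are $\delta_0,\varepsilon_0,c>0$ and nondegenerate intervals $J'_j\subset J_j$, depending only on $a$, with the following properties. Let $0<\delta<\delta_0$, let $N$ be any multiple of $3$, and let the groups be equal. Then $0<\varepsilon_H<\varepsilon_0<\varepsilon_c<0.11$, and:

**(a) Low-dimensional chaos.** For $\varepsilon>\varepsilon_c$, a set of positive volume synchronizes, with one exponent $\lambda_0$ and $N-1$ exponents $\lambda_0+\ln q<0$. For $\varepsilon>1-1/b$, almost every orbit in $[1-b,1]^N\supset\mathcal B$ synchronizes and has exactly one positive exponent. For $\varepsilon<\varepsilon_c$, the transverse exponent of synchronous chaos is positive.

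**(b) Periodic interval.** For $\varepsilon_H<\varepsilon\le1/5$, the three-cluster cycle is asymptotically stable and all its exponents are negative. For $\varepsilon_H<\varepsilon\le\varepsilon_0$, it attracts every point of $\mathcal B$.

**(c) Chaos of maximal dimension.** For every $0\le\varepsilon<\varepsilon_H$, almost every orbit starting in $\mathcal B'=\prod_iJ'_{g(i)}$ has all $N$ exponents at least $\lambda_*$. For $(1-c)\varepsilon_H\le\varepsilon<\varepsilon_H$, this holds for almost every orbit starting in $\mathcal B$. For every $0\le\varepsilon<\varepsilon_H$, $F$ has an absolutely continuous invariant probability measure whose exponents are all at least $\lambda_*$.

The three ranges cover all couplings. For $a=0.4$, the left slope used in Ref. [1], the whole spectrum jumps at $\varepsilon_H$ from negative values to values above $0.024$.

Equal groups are not needed for a jump. The next theorem applies to every sufficiently large $N$.

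**Theorem 2.** There is $d_0>0$, depending only on $a$, such that for $d\le d_0$ parts (a) and (b) remain true, with an analytic threshold $\varepsilon_H(w)$. For the initial conditions in part (c), the following hold.

1. For every $0\le\varepsilon<\varepsilon_H(w)$, more than $N/4$ exponents are at least $\lambda_*/25$.
2. If also $\varepsilon\le(1-Cd)\varepsilon_H(w)$, all $N$ exponents are at least $\lambda_*$.
3. Let $w$ lie in a certain open dense set, and let $\delta$ be small depending on $w$. Then there is a group $j$ such that, on an interval of couplings immediately below $\varepsilon_H(w)$, exactly $Nw_j$ exponents are at least $\lambda_*$ and all others are negative.

The same method treats the symmetric two-map system of Ref. [1], apart from a short interval next to the threshold.

**Proposition 3.** Let $N=2$, let $\delta$ be small, and put $\varepsilon_2=1-(1+\delta)^{-2/3}$. For $\varepsilon_2<\varepsilon\le\varepsilon_0$ there is a stable period-3 orbit. For $0\le\varepsilon\le\varepsilon_2-C\delta^2$, almost every orbit starting in $J_0\times J_1$ has two positive exponents.

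## III. Emergence of high-dimensional chaos from the periodic attractor

We write $h=\varepsilon+\delta$. The proof uses small constants $\sigma$, $\tau$, $d_0$, $\varepsilon_0$ and $\delta_0$, chosen in that order.

### A. The period-3 orbit and its stability

Let $f_0=-b$ and $f_1=f_2=a$ be the slopes in the three phases, and let $S_t=\mathrm{diag}(f_{g(i)+t})$. The matrices $GS_t$ preserve two complementary subspaces. The first consists of vectors that are constant on groups. The second consists of vectors with zero sum in each group, and on it the three-step multiplier is $-(1+\delta)q^3$.

For equal groups, the mean field of the cycle is constant. The values $\xi_j$ in the three phases satisfy $\xi_{j+1}=qf_j\xi_j+q+\varepsilon\,\mathrm{mean}(\xi)$. Hence

$$
(\xi_0,\xi_1,\xi_2)\propto\big(1+qa+q^2a^2,\;\;1-qb-q^2ab,\;\;1+qa-q^2ab\big).
$$

The proportionality factor is positive when the three entries have negative sum. For $\delta=0$ and $q\ge4/5$, that sum and the last two entries are negative. The cycle therefore exists with the required signs.

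Indexed by phase, the tangent map on group-constant vectors is $\varphi_{j+1}'=qf_j\varphi_j+\frac\varepsilon3\sum_lf_l\varphi_l$. Its characteristic polynomial is

$$
P(z)=z^3+\varepsilon\alpha z^2+\varepsilon q\beta z+q^2(1+\delta),\tag{3}
$$

and $P(-1)$ is the left side of Eq. (2).

Jury's criterion says that the roots of $z^3+p_2z^2+p_1z+p_0$ lie in the open unit disk exactly when $P(1)>0>P(-1)$, $|p_0|<1$, and $1-p_0^2>|p_1-p_0p_2|$. At $\delta=0$ we have $\alpha-\beta=\kappa-1$, $\alpha<3.51$ and $\beta<2.2$. For $0<\varepsilon\le1/5$ this gives

$$
-P(-1)=\varepsilon[3-\kappa-\varepsilon(1+\beta)]>0,\qquad
1-q^4>2.9\,\varepsilon>\varepsilon q|\beta-q\alpha| .
$$

The other two conditions are immediate. By compactness, the cycle exists and is linearly stable for $\varepsilon_0\le\varepsilon\le1/5$ whenever $\delta$ and $d$ are small. Here $d_0$ may be decreased after $\varepsilon_0$ is fixed.

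We now consider small $\varepsilon$. At $\varepsilon=\delta=0$, put

$$
\rho=\frac{1-a-a^2}{2a},\qquad (v_0,v_1,v_2)=\rho\,(-a,\,-a^{-1},\,1).
$$

Then $\xi_2=-\rho$, $f_jv_j=-v_{j+1}$, and $J_j=\xi_j+v_j[-1,1]$. Scale group $j$ by $v_j$. The three-step tangent map on group-constant vectors becomes $-(1+\delta)(I+\varepsilon R)$, where $R$ is analytic in $(\varepsilon,\delta,w)$. Expanding the product of the three factors to first order gives

$$
R(0,0,w)=K\,\mathrm{diag}(w)-3I,\qquad K_{jl}=\sum_{t=0}^2\frac{v_{l+t}}{v_{j+t}}.\tag{4}
$$

The matrix $K$ is circulant, with

$$
K_{jj}=3,\qquad K_{j,j+1}=K_+=a^{-2}-2a,\qquad K_{j,j-1}=K_-=a^2-2a^{-1}.
$$

Thus $K/3$ has the eigenvector $\mathbf 1$ with eigenvalue $\kappa$. Its other two eigenvalues have real part $(3-\kappa)/2<\kappa$.

For small $h$ and $d$, the matrix $R$ therefore has a simple real eigenvalue $\omega$ near $\kappa-3<0$. Its eigenvector gives 3-periodic, group-constant vectors $e(t)$ with

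$$
GS_te(t)=-\gamma\,e(t+1),\qquad \gamma^3=(1+\delta)(1+\varepsilon\omega),\qquad e_i(t)=v_{g(i)+t}+O(h+d).
$$

Put $\eta=\gamma^6-1$. The implicit function theorem gives an analytic solution $\varepsilon_H(w)$ of $\eta=0$, comparable to $\delta$. On $[0,\varepsilon_0]$, the ratio $\eta/(\varepsilon_H(w)-\varepsilon)$ lies between $c$ and $C$.

For equal groups, $-\gamma$ is a root of $P$, so the threshold is the one given by Eq. (2). In that case $e_i(t)$ depends only on the phase of unit $i$.

### B. Reduction to a slow drift between two walls

Introduce coordinates $u$ by

$$
x_i(t)=p_i(t)+(-1)^te_i(t)\,u_i(t).
$$

Let $\theta_i=-p_i(t)/e_i(t)$, evaluated when unit $i$ has phase $2$. Rescale $e$ so that $\min_i\theta_i=1$. The $\theta_i$ coincide when $d=0$, and so $1\le\theta_i\le1+Cd$.

Suppose $|u_i|\le1+2\sigma$ with $\sigma$ small. Then $x_i>0$ in phase $0$ and $x_i<0$ in phase $1$. In phase $2$, we have $x_i>0$ exactly when $(-1)^tu_i=\theta_i+\zeta$ with $\zeta>0$. In that event $f(x_i)=1+a(-Ax_i)$, so the nonlinearity replaces $\zeta$ by $-A\zeta$. We call this a *fold* at the wall $(-1)^t\theta_i$. The dynamics is exactly

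$$
u(t+1)=L_t[u(t)-k(t)],\qquad L_t=-\mathrm{diag}(e(t+1))^{-1}GS_t\,\mathrm{diag}(e(t)).\tag{5}
$$

Here $k_i(t)=(-1)^t(1+A)\zeta$ at a fold, and $k_i(t)=0$ otherwise. We have $L_t\mathbf 1=\gamma\mathbf 1$. Moreover, $L_t-I$ is a diagonal matrix with entries $O(h)$ plus a matrix with entries $O(h/N)$. We call $(L_t-I)[u(t)-k(t)]$ the *drift* at step $t$.

Every unit is compared with each of its two walls once in six steps, and the drift is $O(h)$. Hence an orbit starting in $\{|u_i|\le1+\sigma\}$, a set that contains $\mathcal B$, always stays in the range where Eq. (5) is valid. From time $6$ onward it satisfies $|u_i|\le\theta_i+Ch$. No unit is folded more than once in six steps.

Let $M=L_5\cdots L_0$. Then $M\mathbf 1=(1+\eta)\mathbf 1$, and $M-\mu I$ has entries $O(h/N)$, where $\mu=(1+\delta)^2q^6$.

Let $\ell$ be the left eigenvector of $M$ associated with $\omega$, normalized by $\sum_i\ell_i=1$. It is constant on groups, and $N\ell_i$ is close to $1$. We use the notation

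$$
\langle u,z\rangle=\sum_i\ell_iu_iz_i,\qquad \|u\|^2=\langle u,u\rangle,\qquad \bar u=\langle u,\mathbf 1\rangle,\qquad u^\perp=u-\bar u\mathbf 1 .
$$

The two invariant subspaces of Sec. III A are orthogonal in this inner product. On the second, $M/(1+\eta)=1-\varepsilon(2\kappa+o(1))$, where $o(1)$ refers to $h,d\to0$. On the first, $M/(1+\eta)=I+\varepsilon H$ with $H\to2(K/3-\kappa I)$. The quadratic form of this limit on $\mathbf 1^\perp$ is $-3(\kappa-1)\|\cdot\|^2$. Consequently

$$
\overline{Mu}=(1+\eta)\bar u,\qquad \|Mu^\perp\|\le(1+\eta)(1-c\varepsilon)\|u^\perp\|,\qquad \mu\le(1+\eta)(1-c\varepsilon).\tag{6}
$$

Next we sum Eq. (5) over a cycle of six steps, writing $u=u(6n)$ and $u'=u(6n+6)$. Let $\Lambda_t=I+O(h)$ be the diagonal matrix with $\ell^T\Lambda_t=\ell^TL_5\cdots L_t$. Put $k=\sum_{t=0}^5\Lambda_tk(6n+t)$. Then

$$
u'=Mu-k+r,\qquad \bar r=0,\qquad |r_i|\le Ch\big(|k_i|+\overline{|k|}\,\big).\tag{7}
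$$

If $k_i\ne0$, then $(Mu)_i$ has the sign of $k_i$ and modulus at least $1/2$. Also $|k_i|\le C\sigma$. Expanding the square gives

$$
\|u'\|^2\le\|Mu\|^2-(1-Ch-C\sigma)\,\overline{|k|}\le\|Mu\|^2.\tag{8}
$$

If $\eta<0$, Eqs. (6) and (8) give $\|u'\|\le(1+\eta)\|u\|$, so every orbit from $\mathcal B$ converges to the cycle. Together with Sec. III A, this proves part (b).

### C. Repeated folding at a wall

From now on $\eta>0$, so $\varepsilon\le C\delta$ and $\eta\le C\delta$. Let $T_0=6(\lfloor A\rfloor+2)$. For small $\delta$,

$$
\frac{\ln(A-C\delta)}{T_0}>\lambda_* .\tag{9}
$$

Call a unit *active* if, from some time on, it is folded at least once in every $T_0$ consecutive steps.

**Lemma 4.** Let $\psi(z)=z$ for $z\le0$ and $\psi(z)=-Az$ for $z>0$. Suppose $z_{n+1}=\psi(z_n)+\nu_n$, where $|\nu_n-\nu|\le\nu/(3A)$ and $\nu>0$. Then eventually $|z_n|\le C\nu$, and successive positive terms are at most $\lfloor A\rfloor+2$ apart.

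*Proof.* Put $\nu_\pm=\nu(1\pm1/(3A))$. Since $\psi\le0$, we have $z_n\le\nu_+$ for $n\ge1$. Nonpositive terms increase by at least $\nu_-$ at each step. A positive term is folded to a value at least $-A\nu_+$, and $A\nu_+<(A+1)\nu_-$. ∎

We apply this with $z_n$ equal to $u_i-\theta_i$ just before successive comparisons with the upper wall. Then $\nu_n$ is the sum of six consecutive drifts.

**Lemma 5.** There are $c_0,C_0>0$, depending only on $a$, with the following property. If $\eta\ge C_0\delta d$, then all units are active along every orbit starting in

$$
Q=\{\|u-\theta\|_\infty\le c_0\eta/\delta\}.
$$

Moreover, there is a time, uniform over $Q$, after which $\|u-\theta\|_\infty\le C\eta$ and the gaps between folds are at most $T_0$.

*Proof.* Suppose $\|u-\theta\|_\infty\le3Ac_0\eta/\delta$. Since $L_t\mathbf 1=\gamma\mathbf 1$, every component of the drift is

$$
\gamma-1+O(c_0\eta+\delta d)=\tfrac{\eta}{6}\left[1+O(\delta+c_0+C_0^{-1})\right].
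$$

Choose $c_0$ small and $C_0$ large, so that sums of six drifts satisfy the hypothesis of Lemma 4 with $\nu=\eta$. Units then move upward except at folds. A unit starting in $Q$ overshoots its wall by at most $2c_0\eta/\delta$, so the assumed bound persists. Lemma 4 applies, with a transient of $O(1/\delta)$ steps. ∎

Take $J'_j=\xi_j+v_j[1-c_0\tau/2,\,1]$, with $\xi_j$ evaluated at $\varepsilon=\delta=0$. If $\eta\ge\tau\delta$ and $d_0,\delta_0$ are small, then Lemma 5 applies and $\mathcal B'\subset Q$.

It remains to treat $0<\eta\le\tau\delta$, where $Q$ shrinks to a point as $\eta\to0$.

### D. Attraction to the wall near the threshold

In this range $\varepsilon$ is comparable to $\delta$. Equation (6) gives

$$
\|Mu^\perp\|\le(1-c\delta)\|u^\perp\|,\qquad \mu\le1-c\delta .\tag{10}
$$

We compare the orbit with a rest point of the system in which units stop at the wall instead of folding. Systems constrained in this way are familiar as the brain-state-in-a-box model [10] and as projected dynamical systems [11]. We borrow that viewpoint but use no theorem about them.

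**Lemma 6.** There is a group-constant vector $u^*\le\theta$ such that $k^*=(M-I)u^*$ satisfies

$$
0\le k_i^*\le C\eta,\qquad k^*_i(\theta_i-u_i^*)=0,\qquad \overline{k^*}=\eta\,\overline{u^*}\ge\eta/2,
$$

and $\|u^*-\mathbf 1\|_\infty\le C\eta/\delta$. If $\eta\ge C_0\delta d$, one can take $u^*=\theta$, and then every $k_i^*\ge\eta/2$.

*Proof.* Consider $u\mapsto\min(Mu,\theta)$ on the compact convex set of group-constant vectors with $u\le\theta$ and $\|u-\mathbf 1\|\le1/2$. Taking the minimum does not increase the distance to $\mathbf 1$. With $z=u-\mathbf 1$,

$$
\|Mu-\mathbf 1\|^2\le[\bar z+\eta(1+\bar z)]^2+(1-c\delta)\|z^\perp\|^2 .
$$

If $\bar z\le-1/4$, the right side is at most $\|z\|^2$. Otherwise $|\bar z|\le1/4$, and it is at most $1/4+C\eta-3c\delta/16\le1/4$ for small $\tau$. Brouwer's theorem gives a fixed point $u^*$.

The fixed-point equation gives $k^*\ge0$ and $k_i^*(\theta_i-u_i^*)=0$. The formula for the mean follows from Eq. (6). It implies $k_i^*\le C\eta$, because each group has weight near $1/3$.

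Equation (10) now gives $\|(u^*)^\perp\|\le C\eta/\delta$. One group has $u_i^*\le\theta_i=1$, and a group with $k_i^*>0$ has $u_i^*=\theta_i\ge1$. This proves the bound on $u^*-\mathbf 1$.

Finally, $(M-I)\theta=\eta\mathbf 1+O(\delta d)$, which proves the last statement when $C_0$ is large. ∎

The estimates below use only that each unit meets each wall once per cycle. They therefore apply equally to $-u$, which corresponds to shifting time by three steps.

**Lemma 7.** For almost every initial point in $\mathcal B$, after possibly replacing $u$ by $-u$, we have $\|u(t)-u^*\|\le C\eta/\sqrt\delta$ for all large $t$.

*Proof.* **Step 1: the orbit leaves the neighborhood of the cycle.** Suppose $\|u\|\le\sigma_1$ in all late cycles. Folds decrease $|u_i|$, and $\|k\|\le C\|u\|$. So Eq. (7) gives $|u_i'|\le\mu|u_i|+C\delta\sigma_1$, and $\limsup|u_i|\le C\sigma_1$.

Fix $\sigma_1$, depending only on $a$, so that this bound is below $1/2$. Folds then cease and $\bar u'=(1+\eta)\bar u$, which forces $\bar u=0$. The initial points for which $\bar u$ ever vanishes form a null set. Hence almost every orbit has $\|u\|>\sigma_1$ infinitely often.

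By Eq. (8), the norm grows by at most a factor $1+\eta$ per cycle. So there are arbitrarily late cycles with

$$
\|u\|\ge\sigma_1/2\quad\text{and}\quad\|u'\|\ge(1-\eta)\|u\|.
$$

Otherwise the norm would fall below $\sigma_1/2$ and never again exceed $\sigma_1$. In such a cycle, Eqs. (8) and (10) give $\|u^\perp\|^2\le C\eta/\delta\le C\tau$. For small $\tau$ we may therefore assume $\bar u\ge\sigma_1/3$. With $z=u-u^*$, this yields

$$
\|z\|\le\overline{u^*}-\sigma_1/3+C\sqrt\tau.\tag{11}
$$

**Step 2: an energy inequality.** Let $y_i=\max(|u_i|-\theta_i,0)$. Let $m_i$ be the sum of the absolute values of the six drifts of unit $i$ during the cycle. Put $D=\eta+\delta\|z^\perp\|$.

Because each unit meets each wall during the cycle,

$$
|k_i|\le C(y_i+m_i),\qquad y'_i\le m_i .
$$

Since $L_t\mathbf 1=\gamma\mathbf 1$, we also have $\|m\|\le C(\eta+\delta\|u^\perp\|+\delta\|m\|+\delta\|k\|)$. Lemma 6 gives $\delta\|u^\perp\|\le CD$. Therefore

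$$
\|y'\|\le\|m\|\le C(D+\delta\|y\|),\qquad \|k\|+\|z'-z\|\le C(D+\|y\|).\tag{12}
$$

If $k_i>0$, then $z_i\ge u_i-\theta_i\ge-m_i$. If $k_i<0$, then $z_i<0$. Hence $-\langle z,k\rangle\le\|m\|\,\|k\|$. Also $\langle z,r\rangle=\langle z^\perp,r\rangle\le CD\|k\|$.

Inserting these bounds into $z'-z=(M-I)z+k^*-k+r$ gives

$$
\|z'\|^2-\|z\|^2\le2\eta\bar z^2+2\langle z,k^*\rangle-c\delta\|z^\perp\|^2+C(D^2+\|y\|^2).
$$

Set $V=\|z\|^2+C_1\|y\|^2$, with $C_1$ a sufficiently large constant. For small $\delta$, Eq. (12) gives

$$
V'-V\le2\eta\bar z^2+2\langle z,k^*\rangle-c\delta\|z^\perp\|^2-\|y\|^2+C\eta^2.\tag{13}
$$

**Step 3: the energy decreases.** Let $X=-\langle z,k^*\rangle/(\eta\overline{u^*})$. By Lemma 6, $X$ is an average of $-z_i$ over units with $u_i^*=\theta_i$, with weights at most $C\ell_i$. Therefore

$$
X\ge-C\|y\|,\qquad |X+\bar z|\le C\|z^\perp\|,\qquad |X|\le C.
$$

Suppose $|\bar z|\le\overline{u^*}-\sigma_1/5$. Then

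$$
\bar z^2\le|\bar z|\,|X|+C(|X|+\|z^\perp\|)\|z^\perp\|\le(\overline{u^*}-\sigma_1/10)|X|+C\|z^\perp\|^2 .
$$

Substitute this into Eq. (13) and use $\eta\le\tau\delta$. The result is

$$
V'-V\le-c\eta|X|-c\delta\|z^\perp\|^2-\tfrac12\|y\|^2+C\eta^2.\tag{14}
$$

We have $V\le C(X^2+\|z^\perp\|^2+\|y\|^2)$. So there is a constant $C_2$ such that $V'\le V-\eta^2$ whenever $V\ge C_2\eta^2/\delta$. In all cases $V'\le V+C\eta^2$.

At the cycle found in Step 1, Eq. (11) and $\|y\|\le C\delta$ give $\sqrt V\le\overline{u^*}-\sigma_1/4$. The assumption on $\bar z$ therefore holds in that cycle and in all later ones. After finitely many cycles, $V\le C\eta^2/\delta$ permanently. Equation (12) extends the bound to the intermediate steps. ∎

Lemma 7 controls an average over the units. The global form of the coupling turns it into control of each unit.

**Lemma 8.** Along the orbits of Lemma 7, every unit with $k_i^*\ge\eta/2$ is active and eventually stays within $C\eta$ of its wall. A unit with $\theta_i-u_i^*\ge C_3\eta/\sqrt\delta$, where $C_3$ is a large constant, is folded only finitely often.

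*Proof.* At late times, $\|z\|+\|k\|\le C\eta/\sqrt\delta$. So Eq. (7) gives

$$
z_i'=\mu z_i+k_i^*-(1+O(\delta))k_i+O(\eta\sqrt\delta).\tag{15}
$$

Similarly, the drift of unit $i$ at step $t$ is

$$
((L_t-I)u^*)_i+O(\delta|z_i|+\eta\sqrt\delta),\tag{16}
$$

where $z_i$ is taken after any fold at that step. The first term is $O(\eta)$. Its sum over any six consecutive steps is $k_i^*+O(\delta\eta)$, as follows from $M-I=\sum_tL_5\cdots L_{t+1}(L_t-I)$.

Suppose $k_i^*\ge\eta/2$, so that $u_i^*=\theta_i$. After each comparison with the upper wall, $z_i\le0$. Equation (16) then gives $z_i\le C\eta$ at all late times. By Eq. (15), $z_i$ increases by at least $\eta/4$ in every cycle without an upper fold, so upper folds occur infinitely often.

After a late upper fold, $|z_i|\le C\eta$. As long as $z_i=O(\eta)$, six consecutive drifts sum to $k_i^*(1+O(\sqrt\delta))$. The argument of Lemma 4 then preserves this bound and shows that the unit is active.

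For the second statement, $k_i^*=0$. While $z_i\le-1/2$, Eq. (15) increases $z_i$ by at least $c\delta$ per cycle. Changes within a late cycle are $O(\delta)$, so folds at the lower wall cease. Then $z_i'\le\mu z_i+C\eta\sqrt\delta$, which gives $\limsup z_i\le C\eta/\sqrt\delta$. By Eq. (16), this bound also holds within cycles. The unit thus stays below the upper wall if $C_3$ is large. ∎

### E. Counting the positive exponents

Consider a late block of $T_0$ steps that starts at a multiple of $6$. Its tangent map is a product of a bounded number of matrices $L_t=I+O(\delta)$ and of diagonal matrices with entries $1$ or $-A$. It therefore has the form

$$
Y=Z+O(\delta)\tag{17}
$$

in operator norm, uniformly in $N$. Here $Z$ is diagonal, $|Z_{ii}|\ge1$ for all units, and $|Z_{ii}|\ge A$ for active units.

**All groups active.** If $\eta\ge C_0\delta d$, Lemmas 5, 6 and 8 show that all units are active. The smallest singular value of $Y$ is then at least $A-C\delta$. By Eq. (9), all $N$ exponents exceed $\lambda_*$.

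For equal groups, the condition on $\eta$ holds at every $\varepsilon<\varepsilon_H$. In general it holds when $\varepsilon\le(1-Cd)\varepsilon_H(w)$. The range $\eta\le\tau\delta$, in which all of $\mathcal B$ was treated, contains $[(1-c)\varepsilon_H,\varepsilon_H)$. This proves the statements about orbits in Theorem 1(c), and Theorem 2(2).

By Lemma 5, for a sufficiently large multiple $T$ of $6$, the map $F^T$ sends $Q$ into itself and expands every tangent vector by a factor at least $2$. Tsujii [12] proved that every expanding piecewise linear map of a bounded polyhedron into itself has an absolutely continuous invariant probability measure. Averaging this measure over $F^0,\dots,F^{T-1}$ gives the required measure for $F$. This completes Theorem 1(c).

**At least one group active.** Since $\overline{k^*}\ge\eta/2$, some group is always active. It contains at least $0.3N$ units.

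Put $n_0=\lfloor N/4\rfloor$. By Eq. (17), the product of the smallest $N-n_0$ singular values of $Y$ is at least $A^{0.05N}(1-C\delta)^N$. This product is supermultiplicative under composition. The $(n_0+1)$th singular value is the largest of its factors, so the $(n_0+1)$th exponent is at least $0.05\lambda_*-C\delta\ge\lambda_*/25$. This proves Theorem 2(1).

**Exactly one group active.** As $h\to0$, the wall of group $j$ becomes proportional to $1/\chi_j$, where $\chi$ is the eigenvector of $K\,\mathrm{diag}(w)$ near $\mathbf 1$. The direction of $\chi$ determines $w$ through $w_j\propto(K^{-1}\chi)_j/\chi_j$. The map from $w$ to this direction is thus continuous and injective, and hence open. So the three $\chi_j$ are distinct for an open dense set of $w$.

For such $w$ and small $\delta$, only one group has $\theta_i=1$. When $\eta/\delta$ is small enough, Lemmas 6 and 8 show that this group is active and that the others eventually stop folding.

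Split vectors into the active block $1$ and the remaining block $2$. Expanding the product in Eq. (17) gives

$$
Y_{12},\,Y_{21}=O(\delta),\qquad Y_{22}=(M^{T_0/6})_{22}+O(\delta^2).
$$

A vector $\varphi$ supported in block $2$ has $\bar\varphi^2\le\frac34\|\varphi\|^2$. Equation (10) therefore gives $\|Y_{22}\|\le1-c\delta$.

The cone $\|\varphi_2\|\le\|\varphi_1\|$ is forward invariant, and within it $\|\varphi_1\|$ grows by a factor at least $A-C\delta$ per block of steps. Hence $Nw_j$ exponents exceed $\lambda_*$.

Since $A>12$, the cone $\|\varphi_1\|\le C\delta\|\varphi_2\|$ is backward invariant for a suitable $C$. Within it, $\|\varphi_2\|$ is multiplied by at most $1-c\delta+O(\delta^2)<1$. Pulling back the subspace $\varphi_1=0$ from any late time gives a uniformly contracted subspace of dimension $N-Nw_j$. The remaining exponents are negative, which proves Theorem 2(3).

### F. Synchronous chaos

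Let $\xi_2$ now denote the phase-2 point of the uncoupled cycle. Near $0$,

$$
f^6(x)=\nu+(1+\delta)^2\psi(x),\qquad \nu=[(1+\delta)^2-1]\,|\xi_2| .
$$

This is an expanding map with two branches on the invariant interval $[-A(1+\delta)^2\nu,\,\nu]$. By the theorems of Lasota and Yorke [13] and Li and Yorke [14], it has a unique absolutely continuous invariant probability measure, which is ergodic and has bounded density. This measure defines $\lambda_0$.

Lemma 4 gives $\lambda_0>\lambda_*$. By Rokhlin's formula, $6\lambda_0$ is the entropy of this two-branch map, so $6\lambda_0\le\ln2$. Hence

$$
1-e^{-\lambda_*}<\varepsilon_c\le1-2^{-1/6}<0.11,
$$

and we choose $\varepsilon_0<1-e^{-\lambda_*}$.

**Attraction above $\varepsilon_c$.** We use a piecewise linear version of the argument of Alexander, Kan, Yorke and You [15]. Write $x=s\mathbf 1+\varphi$ with $\sum_i\varphi_i=0$. As long as all units have the same sign,

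$$
x(t)=f^t(s)\mathbf 1+q^t(f^t)'(s)\,\varphi,\qquad DF^t=(f^t)'(s)\,G^t .
$$

The transverse exponent is therefore $\lambda_0+\ln q$.

For a typical $s$, the bounded density and the Borel–Cantelli lemma give $|f^t(s)|\ge c_s(1+t)^{-2}$ with $c_s>0$. If $\varepsilon>\varepsilon_c$, the term containing $\varphi$ decays exponentially. For sufficiently small $\varphi$, the units then keep a common sign forever. Fubini's theorem gives a basin of positive volume.

**Almost every orbit at strong coupling.** Suppose $qb<1$. The cube $[1-b,1]^N$ is invariant, and the spread $\Delta_t=\max_ix_i(t)-\min_ix_i(t)$ is at most $b(qb)^t$. So every orbit synchronizes.

Call $t$ a *split time* if the units have both signs. One step after a split, all units lie in $[1-b\Delta_t,1]$. For each $n$, the first $n$ images under $f$ of a short enough interval $[1-\zeta,1]$ do not contain $0$ in their interiors. The coupling preserves any interval containing all the units. Hence the gaps between split times tend to infinity, uniformly in the initial point.

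For fixed $N$, there are consequently at most $2^te^{o(t)}$ sign itineraries of length $t$. Fix one of them, and let $\Pi$ be the modulus of the product of the slopes seen by unit $1$. On this itinerary $F^t$ is affine, with

$$
|\det DF^t|\ge q^{(N-1)t}\,\Pi^Ne^{-o(t)},\qquad \Delta_t\le q^t\,\Pi\, e^{o(t)} .
$$

A split at time $t$ requires $x(t)\in[-\Delta_t,\Delta_t]^N$. The initial points that split at time $t$ therefore have total volume at most $(2q)^te^{o(t)}$. This is summable because $q<1/b<1/2$, so almost every orbit has a last split time.

After that time, the mean follows $f$ and $DF=f'(s)G$. Since $f^2(1-b)=a+a^2-\delta>0$, no three consecutive iterates of $f$ are negative. The longitudinal exponent is thus at least $\frac13\ln(1+\delta)>0$. The other exponents are at most $\ln(qb)<0$. This proves part (a) and completes both theorems.

### G. Two coupled maps

Place the two units in groups $0$ and $1$. Use the coordinates of Sec. III B with $e_i(t)=v_{g(i)+t}$. We still have $L_t=I+O(h)$, the walls are $1+O(h)$, and the confinement argument is unchanged.

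By Eq. (4), the three-step matrix without folds is

$$
(1+\delta)\left[I+\frac\varepsilon2\begin{pmatrix}-3&K_+\\K_-&-3\end{pmatrix}+O(\varepsilon h)\right].
$$

Since $K_+K_-<0$, its eigenvalues are nonreal for small $\varepsilon>0$. Their squared modulus is the determinant $(1+\delta)^2q^3$. The cycle is therefore stable for $\varepsilon_2<\varepsilon\le\varepsilon_0$.

Now let $\varepsilon\le\varepsilon_2$, and use the norm with square $|K_-|u_1^2+K_+u_2^2$. In this norm the off-diagonal part of the displayed matrix is antisymmetric. Without folds, the smallest singular value is at least $1+\delta-\frac32\varepsilon-C\delta^2$.

With one fold, one diagonal entry becomes $-A+O(\delta)$ and the other changes by $O(\delta^2)$. The off-diagonal entries remain $O(\delta)$. The cross term $C\delta|\varphi_1\varphi_2|$ is absorbed by the gain in the folded coordinate, at a cost $O(\delta^2)$ in the other, so the same lower bound holds. With two folds, the matrix is $-AI+O(\delta)$.

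Finally, $\varepsilon_2=2\delta/3+O(\delta^2)$. The lower bound thus exceeds $1$ when $\varepsilon\le\varepsilon_2-C\delta^2$, for a large enough $C$. This proves Proposition 3.

## IV. Discussion

The route reported in Ref. [1] occurs in the full coupled system, and it can end in a transition to $N$ positive exponents at once. In the regime of Theorem 1(c), directions within the clusters expand as well. A reduction to synchronized clusters therefore misses most of the unstable directions.

The jump has a simple cause. Just below the threshold, the drift toward the wall and the overshoot at the wall are both proportional to $\eta$. Their ratio sets the time between folds, which stays bounded as $\eta\to0$, while each fold stretches by the fixed factor $A$. The chaotic set shrinks onto a period-6 orbit at the end of a neutral segment, but its exponents do not tend to zero. This cannot happen in a continuous family of $C^1$ maps. There, the limit superior of the largest exponent on sets shrinking to a periodic orbit is at most the largest exponent of that orbit.

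The results have three limitations. First, $\delta_0$ is independent of $N$ but is not computed, and we do not claim that it reaches the slopes $(a,b)=(0.4,8)$ simulated in Ref. [1]. For those slopes, Eq. (3) gives $P(-1)=0.28(1-6\varepsilon)(1-2\varepsilon)$, so the equal three-cluster cycle flips at $\varepsilon=1/6$. The nature of the attractor just below that value remains open. Second, other attractors can coexist with those described here, as they do in Ref. [1]. The theorems concern the stated sets of initial conditions, and do not assert that an orbit leaving the synchronous state reaches the cycle. Third, for two maps the instability is caused by a complex pair of multipliers, and an interval of width $O(\delta^2)$ next to it is unresolved.
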